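# Top-k Perfect Matching in Dense Graphs: Exact Algorithms for Arbitrary Weights

Claude

*Autonomous unpublished manuscript*

## Abstract

The *Top-k Perfect Matching* problem (TkPM) asks for a perfect matching whose $k$ heaviest edges have the largest possible total weight. For polynomially bounded weights it is equivalent to *Exact Matching* (EM), which lies in **RP** and is not known to lie in **P**. For weights written in binary, even a randomized polynomial time algorithm is missing. El Maalouly, who introduced TkPM, showed that it is FPT in $k$ and the independence number $\alpha$ together, and asked for an FPT or XP algorithm in $\alpha$ alone.

We give the XP algorithm: TkPM can be solved deterministically in time $n^{O(\alpha)}$, for every $k$ and for binary weights. On bipartite graphs we obtain an FPT algorithm whose only parameter is the bipartite independence number. On general graphs we obtain FPT algorithms parameterized by the size of the largest bipartite hole, and by the neighborhood diversity. All of these algorithms solve a weighted version of EM in which only the blue edges are restricted. We do not determine whether EM is in **P**.

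## 1 Introduction

Very few natural problems separate what is known about randomized and deterministic polynomial time. A prominent one was posed by Papadimitriou and Yannakakis [17].

> **Exact Matching (EM)**
>
> **Input:** A graph whose edges are red or blue, and an integer $k$.
>
> **Task:** Decide whether some perfect matching has exactly $k$ red edges.

Mulmuley, Vazirani and Vazirani [15] placed EM in **RP**. To study it with the tools of optimization, El Maalouly [7] introduced the following problem.

> **Top-k Perfect Matching (TkPM)**
>
> **Input:** An edge-weighted graph and an integer $k$.
>
> **Task:** Find a perfect matching that maximizes the total weight of its $k$ heaviest edges.

For polynomially bounded weights the two problems are polynomially equivalent [7, 12]. This equivalence says nothing about weights written in binary. It also fails to preserve the independence number, so algorithms for EM on dense graphs do not carry over to TkPM. Both gaps are raised as open problems in [7].

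### 1.1 Prior Work.

**Unrestricted Graphs.** Yuster [18] solves EM up to the loss of one matching edge. Approximation algorithms for bipartite EM and for TkPM appear in [3, 7]. Goel [13] derives a deterministic $2^{n^{o(1)}}$ time algorithm for EM from recently announced lower bounds for the permanent. A preprint of Du [2] claims a polynomial time algorithm for EM on bipartite graphs. The last two results apply to TkPM only when the weights are polynomially bounded, and we use neither.

**Dense Graphs.** A *hole of size $h$* is a pair of disjoint sets of $h$ vertices with no edge between them. The *hole number* $h$ of a graph is the largest size of a hole. For a bipartite graph, the *bipartite independence number* $\beta$ is the largest size of a hole whose two sets lie on opposite sides. The *neighborhood diversity* $\gamma$ is the number of classes of twin vertices.

EM is solvable in polynomial time for bounded $\alpha$ or $\beta$ [10], and for bounded $h$ or $\gamma$ [8]. On bipartite graphs it is FPT in $\beta$ [11]; see also [16]. For TkPM, the FPT algorithms in this line of work all have $k$ as an additional parameter. Up to polynomial factors, their running times are $(k4^\alpha)^{O(k4^\alpha)}$ and $(k\beta)^{O(k\beta)}$ [7], and $\binom{2k+\gamma-1}{\gamma-1}$ [9].

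### 1.2 Our contribution.

We remove $k$ from all three bounds. It is convenient to work with a common generalization of EM and TkPM. It is the Maximum Weight Exact Matching problem of [7] with all blue weights equal to zero.

> **Red-Weighted Exact Matching (RWEM)**
>
> **Input:** A red graph $R$ with integer edge weights $w$ given in binary, an unweighted blue graph $B$ on the same $n$ vertices, and an integer $k$.
>
> **Task:** Among the perfect matchings of $R\cup B$ with exactly $k$ red edges, find one of maximum red weight, or report that none exists.

A pair of vertices may carry both a red and a blue edge. EM is the case $w=0$. TkPM on a graph $G$, where we may assume $k\le n/2$, is the case $R=B=G$: the red edges are the ones whose weight is counted. In the theorems below only $B$ is restricted, and $\langle I\rangle$ denotes the encoding length of the input.

**Independence Number.** Our first result gives the XP algorithm asked for in [7].

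**Theorem 1.** *RWEM can be solved deterministically in time $n^{O(\alpha)}\,\mathrm{poly}(\langle I\rangle)$, where $\alpha$ is the independence number of $B$. In particular, TkPM with binary weights is solvable in polynomial time on graphs of bounded independence number.*

The algorithms in [7, 10] shorten alternating cycles by a Ramsey argument. We instead apply Tutte's theorem to the blue part of an optimal solution. After $O(\alpha)$ vertices are set aside, this part falls into pieces that stay matchable under any small change. The optimum can then be recovered from $O(\alpha)$ vertices and $\alpha$ numbers by one weighted matching computation.

**FPT Algorithms.** For the other three parameters we obtain fixed-parameter tractability.

**Theorem 2.** *Let $h\ge1$. Suppose that $B$ has hole number at most $h$, or that $R\cup B$ is bipartite and $B$ has bipartite independence number at most $h$. Then RWEM can be solved deterministically in time $(h+1)^{O(h^3)}\,\mathrm{poly}(\langle I\rangle)$. If $n/2-k\ge(11h+1)(h+1)$, time $4^h\,\mathrm{poly}(\langle I\rangle)$ suffices. In particular, TkPM on bipartite graphs is FPT in $\beta$ alone.*

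**Theorem 3.** *RWEM can be solved deterministically in time $(8\gamma+1)^{\gamma}\,\mathrm{poly}(\langle I\rangle)$, where $\gamma$ is the neighborhood diversity of $B$. In particular, TkPM is FPT in $\gamma$ alone.*

The second bound in Theorem 2 is polynomial when $h$ is logarithmic, which gives the following.

**Corollary 4.** *There is a deterministic algorithm that, on a $1-o(1)$ fraction of all $n$-vertex graphs, solves TkPM in polynomial time for all binary weights and all $k\le n/2-50\log_2^2 n$.*

**Limitations.** These results fall short of the central questions of the area. They do not put EM in **P** or make it FPT in $k$. For $\alpha$ on general graphs we obtain an XP algorithm and leave the FPT question open.

### 1.3 Organization of the paper.

Section 2 fixes notation and collects the exchange tools. Section 3 proves Theorem 1. Section 4 proves Theorems 2 and 3 and Corollary 4. Section 5 discusses open problems.

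## 2 Preliminaries

We assume that $n$ is even and $0\le k\le n/2$. In the bipartite case we also assume that the two sides have equal size. Otherwise the instance is infeasible. We write $r=n/2-k$ for the number of blue edges in a solution.

For a matching $M$, let $U(M)$ be the set of vertices it leaves uncovered, and let $w(M)$ be the weight of its red edges. A vertex set $U$ is *matchable* if $B[U]$ has a perfect matching, and the empty set counts as matchable. A red matching $F$ is *completable* if $U(F)$ is matchable. Thus RWEM asks for a heaviest completable red matching with $k$ edges. The words *neighbor*, *independent* and *hole* always refer to $B$.

Number the red edges $e_0,\dots,e_{m-1}$ and replace $w(e_i)$ by $2^m w(e_i)+2^i$. This preserves every strict inequality between the weights of two edge sets. We may therefore assume throughout that **distinct sets of red edges have distinct weights**.

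We use Edmonds' algorithm for maximum weight perfect matching [4], Hall's theorem, and three further classical results.

* **Tutte.** If a graph $H$ has an even number of vertices and no perfect matching, then $H-Y$ has at least $|Y|+2$ components for some vertex set $Y$.
* **Turán.** A graph on $\ell$ vertices with no independent set of size 4 has at least $\ell^2/6-\ell/2$ edges.
* **Kővári, Sós and Turán [14].** A bipartite graph with $\ell$ vertices on each side and no $K_{h+1,h+1}$ has at most $2\ell^{2-1/(h+1)}+h\ell$ edges.

The next lemma is a standard gadget. Prescribing the number of covered vertices in each class is also the approach of [9].

**Lemma 5.** *Let $H$ be a weighted graph, $V_1,\dots,V_t$ disjoint vertex sets, and $c_1,\dots,c_t$ integers with $0\le c_i\le|V_i|$. In polynomial time one can find a heaviest matching $M$ with $U(M)\subseteq\bigcup_iV_i$ and $|U(M)\cap V_i|=c_i$ for all $i$, or report that none exists.*

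*Proof.* For each $i$, add $c_i$ new vertices joined to all of $V_i$ by edges of weight zero. Then compute a maximum weight perfect matching. ∎

We also need the classical fact that a minimal closed alternating walk visits each vertex at most twice. We state it in an abstract form. A *piece* is an object with either no ends or exactly two ends. Each end carries a sign and an index in $\{1,\dots,t\}$. A family of pieces is *balanced* if every index has as many positive ends as negative ends. It is *short* if it is balanced and every index has at most two ends of each sign.

**Lemma 6.** *Every balanced family can be partitioned into short families in polynomial time.*

*Proof.* Each piece without ends forms a short family by itself. At every index, pair the positive ends with the negative ends. This arranges the remaining pieces into cyclic sequences, each of which is balanced.

Traverse one such sequence. Each passage from one piece to the next occurs at some index, and goes either from a positive to a negative end or the other way. If two passages have the same index and the same direction, swap the ends through which they leave. The pairing remains valid and the sequence splits in two. When no such step is possible, every sequence passes every index at most twice. ∎

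**Corollary 7.** *Let $M,M'$ be matchings. Let $V_1,\dots,V_t$ be disjoint sets that cover $U(M)\,\Delta\,U(M')$ and satisfy $|U(M)\cap V_i|=|U(M')\cap V_i|$ for all $i$. Then $M\Delta M'$ can be partitioned in polynomial time into unions of components $Q_1,Q_2,\dots$, called* exchanges, *with the following property. Passing from $M$ to $M\Delta Q_j$ replaces at most two uncovered vertices of each $V_i$ by equally many other vertices of $V_i$.*

*Proof.* The pieces are the cycles and paths of $M\Delta M'$. The ends of the paths are exactly the vertices of $U(M)\,\Delta\,U(M')$. An end in $V_i$ gets index $i$. Its sign is positive if it lies in $U(M')$ and negative otherwise. This family is balanced, so Lemma 6 applies. ∎

Exchanges are vertex-disjoint. Hence any collection of them can be applied at once, and their effects on the weight add up.

## 3 Bounded Independence Number

### 3.1 Decomposing a Matchable Set

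**Definition 8.** A vertex set $C$ is *resilient* if $C\setminus X$ is matchable for every $X\subseteq C$ with $|X|\in\{0,2,4\}$.

We show that every matchable set splits into resilient parts after few vertices are removed. The point is that a large Tutte set pays for itself by creating many components.

**Lemma 9.** *Let $B$ have independence number $\alpha$ and let $U$ be matchable. Then $U$ has a partition $Z,C_1,\dots,C_t$ with $t\le\alpha$ such that*

1. *$Z$ is matchable and $|Z|\le8\alpha$;*
2. *every $C_i$ is resilient;*
3. *no blue edge joins two different sets $C_i$.*

*Proof.* The case $U=\emptyset$ is trivial. Otherwise fix a perfect matching $N$ of $B[U]$, and call a set *closed* if it is a union of edges of $N$. Closed sets are matchable.

We maintain a closed set $Z$ and a list of pairs $(C_i,W_i)$ with $C_i\subseteq W_i$, subject to two invariants:

* The sets $C_i$ are closed, possibly empty, and together with $Z$ they partition $U$.
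* The sets $W_i$ are nonempty and disjoint, and no blue edge joins two of them.

One vertex from each $W_i$ gives an independent set, so the list never has more than $\alpha$ entries. Initially $Z=\emptyset$ and the list consists of $(U,U)$.

Suppose the list has an entry $(C,W)$ in which $C$ is not resilient. Choose $X\subseteq C$ with $|X|\in\{2,4\}$ such that $C\setminus X$ is not matchable. Since $|C\setminus X|$ is even, Tutte's theorem gives $Y\subseteq C\setminus X$ such that $B[C\setminus(X\cup Y)]$ has components $K_1,\dots,K_q$ with $q\ge|Y|+2$. Let $Z'\subseteq C$ be the union of the edges of $N$ that meet $X\cup Y$. Then

$$|Z'|\le 2(|Y|+4)\le 8(|Y|+1)\le 8(q-1).$$

Add $Z'$ to $Z$, and replace $(C,W)$ by the $q$ pairs $(K_j\setminus Z',K_j)$.

An edge of $N$ inside $C$ that avoids $X\cup Y$ lies within a single $K_j$, so each $K_j\setminus Z'$ is closed. The sets $K_j$ are nonempty subsets of $W$ with no blue edges between them. Both invariants are therefore preserved.

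This step lengthens the list by $q-1\ge1$ and adds at most $8(q-1)$ vertices to $Z$. Hence the process stops with $|Z|\le8(\alpha-1)$ and with every $C_i$ resilient. Finally, discard the empty sets $C_i$. ∎

### 3.2 The Algorithm

The resilient parts may be large, so we cannot guess them. We guess a small dominating subset of each instead.

A *template* consists of

* disjoint vertex sets $Z,D_1,\dots,D_t$ with $t\le\alpha$, $|Z|\le8\alpha$ and $\sum_i|D_i|\le2\alpha$;
* integers $c_1,\dots,c_t\in\{0,\dots,n\}$.

Write $D=\bigcup_iD_i$. Let $V_i$ be the set of vertices $v\notin Z\cup D$ for which $i$ is the smallest index such that $v$ has at least two neighbors in $D_i$. A red matching $F$ *fits* the template if

$$Z\cup D\subseteq U(F)\subseteq Z\cup D\cup V_1\cup\dots\cup V_t\qquad\text{and}\qquad |U(F)\cap V_i|=c_i\ \text{ for all } i.$$

A matching that fits a template need not be completable. For the right template, however, the heaviest one is.

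**Proposition 10.** *Let $F^*$ be the heaviest completable red matching with $k$ edges. There is a template such that $F^*$ is the heaviest red matching that fits it.*

*Proof.*

*Choosing the template.* Apply Lemma 9 to $U(F^*)$ to obtain $Z,C_1,\dots,C_t$. Let $I_i$ be a maximal independent subset of $C_i$, and let $I_i'$ be a maximal independent subset of $C_i\setminus I_i$. Put $D_i=I_i\cup I_i'$ and $c_i=|C_i\setminus D_i|$. Both $\bigcup_iI_i$ and $\bigcup_iI'_i$ are independent, so $\sum_i|D_i|\le2\alpha$.

By maximality, every vertex of $C_i\setminus D_i$ has a neighbor in $I_i$ and a neighbor in $I_i'$. It has no neighbor in $D_j$ for $j\ne i$. Thus $U(F^*)\cap V_i=C_i\setminus D_i$, and $F^*$ fits the template.

*Finding a small improvement.* Suppose that a heavier red matching $F'$ also fits. Apply Corollary 7 to $F^*$, $F'$ and $V_1,\dots,V_t$. The weight changes of the exchanges add up to $w(F')-w(F^*)>0$. So for some exchange $Q$, the red matching $F''=F^*\Delta Q$ is heavier than $F^*$. We have

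$$U(F'')=Z\cup\bigcup_{i=1}^t\big((C_i\setminus O_i)\cup E_i\big),$$

where $O_i\subseteq C_i\setminus D_i$, $E_i\subseteq V_i\setminus U(F^*)$ and $|O_i|=|E_i|\le2$. In particular $|F''|=k$.

*Completing it.* Every vertex of $E_i$ has two neighbors in $D_i$, and $|E_i|\le2$. So blue edges match $E_i$ to a set $E_i'\subseteq D_i$ of the same size. The sets $O_i$ and $E_i'$ are disjoint subsets of $C_i$, and their union has size 0, 2 or 4. By resilience, $C_i\setminus(O_i\cup E_i')$ is matchable. Since $Z$ is matchable too, so is $U(F'')$. This contradicts the choice of $F^*$. ∎

*Proof of Theorem 1.* Compute $\alpha$ by brute force in time $n^{O(\alpha)}$. There are $n^{O(\alpha)}$ templates. For each template with $c_i\le|V_i|$ for all $i$, apply Lemma 5 to $R-(Z\cup D)$ to find the heaviest red matching that fits it. Keep this matching if it has $k$ edges and is completable.

Output the heaviest matching kept, together with a blue perfect matching of its uncovered vertices. If none is kept, report infeasibility. Every matching kept is feasible. If the instance is feasible, then $F^*$ is kept by Proposition 10. ∎

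## 4 FPT Algorithms

### 4.1 Graphs Without Large Holes

We treat the two cases of Theorem 2 together. In the bipartite case, a hole always has its two sets on opposite sides. Thus in both cases $B$ has no hole of size $h+1$.

Guessing a blue edge costs a factor polynomial in $n$. Once one endpoint is known, however, a matching algorithm can choose the other. This motivates the following relaxation.

Let $P$ be a set of at most $r$ vertices, called *anchors*, and put $s=r-|P|$. Let $G_P$ consist of the red edges with no endpoint in $P$ and the blue edges with exactly one endpoint in $P$. A *$P$-matching* is a matching of $G_P$ that covers $P$ and leaves exactly $2s$ vertices uncovered.

A $P$-matching $M$ has $|P|$ blue edges and $n/2-s-|P|=k$ red edges. If $U(M)$ is matchable, then $M$ extends to a feasible solution of the same weight. For a vertex set $X$, let $M(P,X)$ be a heaviest $P$-matching that covers $X$. It can be computed by Lemma 5, with a single class consisting of the vertices outside $P\cup X$.

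For the analysis, assume that the instance is feasible and fix an optimal perfect matching $M^*$. Call $P$ *valid* if every anchor is covered by a blue edge of $M^*$ and no edge of $M^*$ contains two anchors. In that case let $L^*(P)$ be the set of endpoints of the blue edges of $M^*$ that contain no anchor. The following is immediate from the definitions.

**Observation 11.** *Let $P$ be valid.*

1. *If $X\cap L^*(P)=\emptyset$, then $M(P,X)$ exists and has weight at least $w(M^*)$.*
2. *If $u\in L^*(P)$, then $P\cup\{u\}$ is valid and $L^*(P\cup\{u\})\subseteq L^*(P)$.*

#### 4.1.1 Many Blue Edges.

When $r$ is large, we show that a relaxed solution can fail only because of a vertex of small degree, and that few such vertices ever appear.

**Lemma 12.** *Let $M$ be a $P$-matching such that $L=U(M)$ is not matchable. Then some vertex of $L$ has fewer than $3h$ neighbors in $L$.*

*Proof.* In the bipartite case, $L$ has $s$ vertices on each side. Hall's theorem gives nonempty sets $S,T\subseteq L$ on opposite sides, with no blue edge between them and $|S|+|T|\ge s+1$. One of them, say $S$, has at most $h$ vertices. Each vertex of $S$ then has at most $s-|T|<h$ neighbors in $L$.

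In the general case, Tutte's theorem gives $Y\subseteq L$ such that $B[L\setminus Y]$ has at least $|Y|+2$ components. An independent set of size $2h+2$ would contain a hole of size $h+1$, so $|Y|\le2h-1$. Two components with more than $h$ vertices each would also give such a hole. Hence some component has at most $h$ vertices, and these have at most $(h-1)+(2h-1)$ neighbors in $L$. ∎

**Lemma 13.** *Suppose that $M_0=M(\emptyset,\emptyset)$ and $M=M(P,X)$ both exist. Then $|U(M_0)\setminus U(M)|\le4(|P|+|X|)$.*

*Proof.* Put $d=|P|+|X|$. Call a component of $M_0\Delta M$ *ordinary* if it contains no vertex of $P\cup X$. At most $d$ components are not ordinary, and ordinary components contain only red edges. Call a path of $M_0\Delta M$ *leaving* if both ends are in $U(M_0)$, *entering* if both are in $U(M)$, and *neutral* otherwise.

Suppose $Q$ is an ordinary neutral path, or the union of an ordinary leaving path and an ordinary entering path. Then $M_0\Delta Q$ is an $\emptyset$-matching, and $M\Delta Q$ is a $P$-matching that covers $X$. Their red edge sets differ from those of $M_0$ and $M$ respectively, so by optimality both are strictly lighter. This is impossible, because their weights add up to $w(M_0)+w(M)$. Hence no such $Q$ exists.

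If there is no ordinary leaving path, then every vertex of $U(M_0)\setminus U(M)$ is an end of a component that is not ordinary. There are at most $2d$ such ends. Otherwise there is no ordinary entering path, and in the same way $|U(M)\setminus U(M_0)|\le2d$. Since $|U(M_0)|=|U(M)|+2|P|$, this gives $|U(M_0)\setminus U(M)|\le2d+2|P|\le4d$. ∎

**Proposition 14.** *If $r\ge(11h+1)(h+1)$, then RWEM can be solved in time $4^h\,\mathrm{poly}(\langle I\rangle)$.*

*Proof.* We build a binary search tree with root $(\emptyset,\emptyset)$. At a node $(P,X)$, compute $M=M(P,X)$ and proceed as follows.

* If $M$ does not exist, the node is a leaf.
* If $U(M)$ is matchable, record the resulting solution. The node is a leaf.
* Otherwise let $u$ be a vertex of minimum degree in $B[U(M)]$, and create the children $(P\cup\{u\},X)$ and $(P,X\cup\{u\})$.

Output the best recorded solution, or report infeasibility if there is none.

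*Running time.* A node at depth $d$ has $|P|+|X|=d$. Suppose that along some path we branch at all depths $0,\dots,2h$. The $2h+1$ branching vertices are distinct, since each is covered in all later matchings on that path. By Lemmas 12 and 13, each of them has fewer than $3h+8h=11h$ neighbors in $U(M_0)$.

Choose a set $S$ of $h+1$ branching vertices, all on one side in the bipartite case. The set $U(M_0)$ has $2r$ vertices. At least $r$ of them lie outside $S$, and in the bipartite case $r$ of them lie on the side opposite to $S$. Among these, at least $r-11h(h+1)\ge h+1$ have no neighbor in $S$. This is a hole of size $h+1$, a contradiction. So the tree has depth at most $2h$.

*Correctness.* Start at the root. At each internal node, move to $(P\cup\{u\},X)$ if $u\in L^*(P)$, and to $(P,X\cup\{u\})$ otherwise. By Observation 11, the set $P$ stays valid and $X$ stays disjoint from $L^*(P)$. At the leaf we reach, $M(P,X)$ therefore exists and has weight at least $w(M^*)$. This leaf records an optimal solution. ∎

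#### 4.1.2 Few Blue Edges.

When $r$ is small, we repeatedly compute a relaxed optimum and require its uncovered vertices to be covered from then on. Either one of these vertices is a new anchor, or we collect many relaxed solutions that are all at least as heavy as $M^*$. The next two lemmas combine such solutions into a feasible one.

Call two disjoint vertex sets *joined* if $B$ contains all edges between them. In the bipartite case we require this only for pairs of vertices on opposite sides. Put $\ell=(96r^2)^{h+1}$.

**Lemma 15.** *Let $s\ge1$, and let $M_1,\dots,M_\ell$ be $P$-matchings with pairwise disjoint uncovered sets. Then four of these sets are pairwise joined.*

*Proof.* List $U(M_i)$ as $v_{i,1},\dots,v_{i,2s}$. In the bipartite case, list the vertices of a fixed side first. Consider all pairs of positions $(p,q)$, restricted to $p\le s<q$ in the bipartite case.

For each such pair, form a bipartite graph on two copies of $\{1,\dots,\ell\}$. It has the edge $(i,j)$ if $i\ne j$ and $v_{i,p}v_{j,q}$ is not blue. A $K_{h+1,h+1}$ in this graph would give a hole of size $h+1$. By the theorem of Kővári, Sós and Turán, the number of pairs $\{i,j\}$ whose uncovered sets are not joined is therefore at most

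$$4s^2\big(2\ell^{2-1/(h+1)}+h\ell\big)\le\frac{\ell^2}{12}+\frac{\ell^2}{24}<\frac{\ell^2}{6}-\frac{\ell}{2}.$$

Turán's theorem now gives the four sets. ∎

**Lemma 16.** *Let $s\ge2$, and let $M_1,\dots,M_4$ be $P$-matchings whose uncovered sets $L_1,\dots,L_4$ are pairwise disjoint and joined. In polynomial time one can find a $P$-matching $M$ such that $U(M)$ is matchable and $w(M)\ge\min_iw(M_i)$.*

*Proof.*

*A sufficient condition.* It is enough to achieve $U(M)\subseteq\bigcup_iL_i$ and $|U(M)\cap L_i|\le s$ for all $i$. In the general case, $B[U(M)]$ then contains a spanning complete multipartite graph on $2s$ vertices with no part larger than $s$. Such a graph has a perfect matching.

In the bipartite case, let $U(M)\cap L_i$ have $a_i$ vertices on the left and $b_i$ on the right. A set of left vertices of $U(M)$ that meets two different $L_i$ is adjacent to all $s$ right vertices of $U(M)$. A nonempty set inside a single $L_i$ has at least $s-b_i\ge a_i$ neighbors. So Hall's condition holds.

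*Crossing two matchings.* Let $M',M''$ be $P$-matchings with disjoint uncovered sets. Corollary 7 with a single class splits $M'\Delta M''$ into exchanges. Each exchange replaces at most two vertices of $U(M')$ by equally many vertices of $U(M'')$.

Divide the exchanges into two groups, and apply each group separately to $M'$. This gives two $P$-matchings, which we call the *offspring*. Their uncovered sets partition $U(M')\cup U(M'')$, and their weights add up to $w(M')+w(M'')$. In particular, the heavier offspring is at least as heavy as the lighter of $M'$ and $M''$.

*First round.* Cross $M_1$ with $M_2$, choosing the first group so that it replaces $s$ or $s+1$ vertices. Let $M_{12}$ be the heavier offspring. Its uncovered vertices are divided between $L_1$ and $L_2$ either evenly, or as $s+1$ and $s-1$. In the second case, call the part of size $s+1$ *overfull*. Obtain $M_{34}$ from $M_3$ and $M_4$ in the same way.

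*Second round.* Cross $M_{12}$ with $M_{34}$. An overfull part has $s+1\ge3$ vertices, so it meets at least two exchanges. Select two such exchanges for each overfull part. There are at most two overfull parts, and a graph with at most two edges is bipartite. We can therefore form the groups so that each selected pair is separated.

Neither offspring then leaves a whole overfull part uncovered, so both satisfy the sufficient condition. Take the heavier one. ∎

**Proposition 17.** *RWEM can be solved in time $(r+2)^{O(hr)}\,\mathrm{poly}(\langle I\rangle)$.*

*Proof.* Run the following procedure on $P=\emptyset$. Output the best recorded solution, or report infeasibility if there is none.

> **Search$(P)$**, with $s=r-|P|$:
>
> 1. If $s=0$, record $M(P,\emptyset)$ if it exists, and return.
> 2. If $s=1$, consider every blue edge $uv$ disjoint from $P$. Record $uv$ together with a heaviest perfect matching of $G_P-u-v$, if there is one. Return.
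> 3. For $j=1,\dots,\ell$, compute $M_j=M\big(P,\,U(M_1)\cup\dots\cup U(M_{j-1})\big)$. If it does not exist, return. Otherwise call Search$(P\cup\{u\})$ for every $u\in U(M_j)$.
> 4. Find four of the $M_j$ with pairwise joined uncovered sets. Apply Lemma 16 and record the resulting solution.

Step 4 is possible by Lemma 15, and every recorded solution is feasible.

*Correctness.* We show by induction on $s$ that Search$(P)$ records an optimal solution whenever $P$ is valid. This is clear for $s\le1$, so let $s\ge2$.

If some computed set $U(M_j)$ contains a vertex $u\in L^*(P)$, then $P\cup\{u\}$ is valid and the induction hypothesis applies. Otherwise Observation 11 shows that all $\ell$ matchings exist and have weight at least $w(M^*)$. Step 4 then records an optimal solution.

*Running time.* The recursion has depth at most $r$, and each call makes at most $2r\ell$ further calls. Apart from recursion, a call takes time $(\ell+1)^4\,\mathrm{poly}(\langle I\rangle)$. Since $\ell\le(r+2)^{O(h)}$, the bound follows. ∎

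*Proof of Theorem 2.* If $r\ge(11h+1)(h+1)$, use Proposition 14. Otherwise $r=O(h^2)$, and Proposition 17 takes time $(h+1)^{O(h^3)}\,\mathrm{poly}(\langle I\rangle)$.

The value of $h$ need not be given. Try $h=1,2,\dots$, and abort a run if the tree of Proposition 14 would exceed depth $2h$ or if Step 4 finds no four joined sets. The bound on holes was used only to exclude these two events, so any run that does not abort is correct. ∎

*Proof of Corollary 4.* Let $t=\lfloor2\log_2n\rfloor+1$. The expected number of holes of size $t$ in a uniformly random graph is at most $\binom nt^2\,2^{-t^2}\le(t!)^{-2}=o(1)$. So almost all graphs have hole number at most $h=\lfloor2\log_2n\rfloor$. For $n\ge32$ we have $(11h+1)(h+1)\le50\log_2^2n$, and $4^h\le n^4$. Now apply Proposition 14. ∎

### 4.2 Neighborhood Diversity

Let $T_1,\dots,T_\gamma$ be the twin classes of $B$, which can be computed in polynomial time. Each class is a clique or an independent set, and between two classes $B$ has all edges or none.

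The *profile* of a red matching $F$ is the vector $c(F)$ with $c_i(F)=|U(F)\cap T_i|$. The profile determines $|F|=(n-\sum_ic_i(F))/2$. It also determines whether $F$ is completable.

El Maalouly and Lakis [9] enumerate all profiles. We show that it suffices to enumerate those near the profile of a Lagrangian optimum. Lagrangian relaxation was used for budgeted matchings in [1]. The zero-sum argument at the end is the one-dimensional case of the method of Eisenbrand and Weismantel [5].

**Lemma 18.** *Let $F,F'$ be completable red matchings. In polynomial time one can partition $F\Delta F'$ into unions of components $Q_1,Q_2,\dots$ such that*

1. *applying any collection of the $Q_j$ to $F$ gives a completable matching;*
2. *each $Q_j$ changes every coordinate of the profile by at most 2, and hence changes the number of red edges by at most $\gamma$.*

*Proof.* Let $N$ and $N'$ be blue perfect matchings of $U(F)$ and $U(F')$. We use three kinds of pieces, and an end lying in $T_i$ always has index $i$.

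* Each component of $F\Delta F'$ is a piece. A path end is positive if it lies in $U(F')$ and negative if it lies in $U(F)$.
* Each edge of $N$ is a piece with two positive ends.
* Each edge of $N'$ is a piece with two negative ends.

The signed numbers of ends of the three kinds are $c(F')-c(F)$, $c(F)$ and $-c(F')$, so the family is balanced. Partition it into short families by Lemma 6. Let $Q_j$ be the union of the components of $F\Delta F'$ in the $j$-th family. Property 2 follows from shortness.

For property 1, take any union of the short families, and let $F''$ be the resulting red matching. Consider the edges of $N$ outside this union together with the edges of $N'$ inside it. Since the union is balanced, these edges have exactly $c_i(F'')$ ends in $T_i$, counted with multiplicity.

For each $i$, map those ends bijectively to $U(F'')\cap T_i$. The vertices of a class are twins, so every edge is mapped to a blue edge. The images form a perfect matching of $U(F'')$. ∎

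*Proof of Theorem 3.* For rational $\lamb$, write $w_\lambda(F)=w(F)-\lambda|F|$. One maximum weight perfect matching computation in $R\cup B$ maximizes $w_\lambda$ over all completable red matchings.

*A Lagrangian optimum with about $k$ edges.* Compute completable matchings $F_-$ and $F_+$ of minimum and maximum size, each heaviest subject to its size. If they do not exist, or if $k$ is not strictly between their sizes, we are done.

Otherwise we use the parametric search of Eisner and Severance [6]. It maintains that $F_-$ and $F_+$ lie on the upper concave envelope of the points $(|F|,w(F))$, and that $|F_-|\le k\le|F_+|$. Choose $\lambda$ with $w_\lambda(F_-)=w_\lambda(F_+)$, and compute a maximizer $F$ of $w_\lambda$. If $F$ is strictly better than $F_-$ and $F_+$, then by concavity its size lies strictly between theirs. In that case replace $F_-$ by $F$ if $|F|\le k$, and replace $F_+$ by $F$ otherwise. After at most $n/2$ rounds, both $F_-$ and $F_+$ maximize $w_\lambda$.

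Apply Lemma 18 to $F_-$ and $F_+$. No $Q_j$ increases $w_\lambda$, and together they leave it unchanged, so each of them leaves it unchanged. Apply them one at a time until the size is first at least $k$. We obtain a completable maximizer $F_0$ of $w_\lambda$ with $k\le|F_0|\le k+\gamma$.

*Proximity.* Suppose the instance is feasible, with optimum $F^*$. Apply Lemma 18 to $F_0$ and $F^*$, obtaining $Q_1,\dots,Q_q$. Let $\delta_j\in[-\gamma,\gamma]$ be the change in size caused by $Q_j$. Then $\sum_j\delta_j\in[-\gamma,0]$, and no $Q_j$ increases $w_\lambda$.

No nonempty subfamily of the $\delta_j$ sums to zero. If one did, omitting the corresponding $Q_j$ would give a different completable matching with $k$ edges that is at least as heavy as $F^*$. This is impossible, since distinct red edge sets have distinct weights.

Order the $\delta_j$ as follows. While both signs remain, take a negative term if the current sum is nonnegative and a positive term otherwise. Once only one sign remains, the partial sums move monotonically to the total. So all $q+1$ partial sums, including the empty one, lie in $[-\gamma,\gamma]$. They are distinct by the previous paragraph. Hence $q\le2\gamma$, and

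$$\|c(F^*)-c(F_0)\|_\infty\le4\gamma .$$

*Enumeration.* At most $(8\gamma+1)^\gamma$ integer vectors $c$ satisfy $\|c-c(F_0)\|_\infty\le4\gamma$. For each of them with $0\le c_i\le|T_i|$ and $\sum_ic_i=n-2k$, use Lemma 5 to find the heaviest red matching with profile $c$. Output the heaviest completable one together with a blue completion, or report infeasibility if there is none. Completability depends only on the profile, so the vector $c(F^*)$ yields $F^*$. ∎

## 5 Conclusion and Open Problems

We have shown that TkPM with binary weights is solvable in deterministic polynomial time when the independence number is bounded. It is FPT in each of the bipartite independence number, the hole number and the neighborhood diversity. None of these algorithms needs $k$ as a parameter.

The nearest open question is whether TkPM is FPT in $\alpha$. Our algorithm spends its time guessing $O(\alpha)$ vertices, among them the endpoints of the blue edges in $Z$. These edges may run between large sets with few edges between them, so the argument of Section 4.1 does not apply. A natural first case is a blue graph that consists of a bounded number of cliques with arbitrary edges between them.

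Our proofs rely on the blue edges having no weight. If they had weights, a complete blue graph would already encode every instance of Maximum Weight Exact Matching, by giving the missing edges a prohibitive weight. The questions from [7] of whether EM is in **P**, and whether EM or TkPM is FPT in $k$, are not resolved here.

## References

1. A. Berger, V. Bonifaci, F. Grandoni, G. Schäfer. Budgeted matching and budgeted matroid intersection via the gasoline puzzle. *Mathematical Programming* 128, 2011.
2. Y. Du. Bipartite Exact Matching in P. arXiv:2604.01571, 2026.
3. A. Dürr, N. El Maalouly, L. Wulf. An approximation algorithm for the Exact Matching problem in bipartite graphs. APPROX 2023. arXiv:2307.02205.
4. J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. *Journal of Research of the National Bureau of Standards* 69B, 1965.
5. F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Transactions on Algorithms* 16(1), 2020.
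6. M. J. Eisner, D. G. Severance. Mathematical techniques for efficient record segmentation in large shared databases. *Journal of the ACM* 23(4), 1976.
7. N. El Maalouly. Exact Matching: algorithms and related problems. STACS 2023. arXiv:2203.13899.
8. N. El Maalouly, S. Haslebacher, L. Wulf. On the Exact Matching problem in dense graphs. STACS 2024. arXiv:2401.03924.
9. N. El Maalouly, K. Lakis. Exact Matching and Top-k Perfect Matching parameterized by neighborhood diversity or bandwidth. arXiv:2510.12552, 2025.
10. N. El Maalouly, R. Steiner. Exact Matching in graphs of bounded independence number. MFCS 2022. arXiv:2202.11988.
11. N. El Maalouly, R. Steiner, L. Wulf. Exact Matching: correct parity and FPT parameterized by independence number. ISAAC 2023. arXiv:2207.09797.
12. N. El Maalouly, L. Wulf. Exact Matching and the Top-k Perfect Matching problem. arXiv:2209.09661, 2022.
13. D. Goel. Deterministic Exact Matching in subexponential time. arXiv:2612.04427, 2026.
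14. T. Kővári, V. T. Sós, P. Turán. On a problem of K. Zarankiewicz. *Colloquium Mathematicum* 3, 1954.
15. K. Mulmuley, U. V. Vazirani, V. V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7, 1987.
16. H. Murakami, Y. Yamaguchi. An FPT algorithm for the Exact Matching problem and NP-hardness of related problems. arXiv:2405.02829, 2024.
17. C. H. Papadimitriou, M. Yannakakis. The complexity of restricted spanning tree problems. *Journal of the ACM* 29(2), 1982.
18. R. Yuster. Almost exact matchings. *Algorithmica* 63, 2012.
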